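\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\oF}{\overline F}
\newcommand{\Ov}{\mathcal O_v}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
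\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Counting torsors by counting ideals]{Counting torsors for finite commutative group schemes by counting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Malle conjecture, $G$-torsor, ray class group, Kummer theory}

\begin{document}
\begin{abstract}
Let $G$ be a non-trivial finite commutative tame group scheme over a global field. Darda and Yasuda determined the growth of the number of $G$-torsors of bounded height and, over number fields, the leading constant and the limiting distribution. We give a short elementary proof of their theorem. The ramification of a torsor is recorded as an ideal of an \'etale algebra attached to $G$. By Kummer theory, whether given ramification is realized by a torsor depends only on the ray class of this ideal. The theorem then follows from the classical count of ideals in a ray class. No Poisson formula, Artin $L$-function or Tauberian theorem is needed, and arithmetic duality serves only to evaluate the Tamagawa number in the leading constant.
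\end{abstract}
\maketitle

\section{Introduction}

\subsection{Malle conjecture for group schemes}
The conjecture of Malle \cite{Malle} predicts that the number of extensions of a number field with a given Galois group and with discriminant of norm at most $B$ grows like $CB^a\log(B)^{b-1}$. Darda and Yasuda \cite{DY} extended the prediction to torsors under a finite \'etale tame group scheme $G$ over a global field $F$, ordered by a general height, and proved it for commutative $G$. This article gives a simpler proof of that result.

\subsubsection{}
For constant abelian groups, the count is due to Wright \cite{Wright} for the discriminant and to Wood \cite{Wood} for fair heights. Both use class field theory to write the generating series as a finite sum of Euler products. Frei, Loughran and Newton \cite{FLN} obtained such a decomposition from the Poisson formula. He \cite{He} has recently used their method to count by conductor over function fields.

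\subsubsection{}
For non-constant $G$ over number fields, Alberts \cite{Alberts} derived a decomposition from the Greenberg--Wiles formula, under a restriction on the height. Alberts and O'Dorney \cite{AO} removed the restriction and shortened the proof by applying the Poisson formula to adelic cohomology. The proof in \cite{DY} takes the same route, and also covers function fields, equidistribution and the leading constant.

This route has four steps. Local and global duality and the Poisson formula give a sum over characters. Each term is continued analytically by comparison with Artin $L$-functions; in \cite{DY} and \cite{AlbertsPS} this is done by computing the local Tate pairing and building a Galois representation from the character. A separate argument shows that the leading poles do not cancel. Finally, one applies a Tauberian theorem. The proof below has none of these steps.

\subsection{Principal results}
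Let $G$ be a non-trivial finite commutative group scheme over $F$, of order prime to the characteristic. We write $BG(F)$ for the group of isomorphism classes of $G$-torsors over $F$. Let $H$ be a height on $BG(F)$, with invariants $a$ and $b$ (Definition \ref{height}).

\begin{thm}[{\cite[Theorem 1.3.2]{DY}}]\label{count}
If $F$ is a number field, there is a constant $C>0$ for which
$$\#\{x\in BG(F)\mid H(x)\leq B\}\sim_{B\to\infty}CB^a\log(B)^{b-1}.$$
If $F$ is a function field, the left hand side is $\asymp_{B\to\infty}B^a\log(B)^{b-1}$.
\end{thm}

The conjecture in \cite{DY} discards the torsors coming from subgroups of inner twists of $G$ with lexicographically larger invariants $(a,b)$. Nothing is discarded here: inner twists of $G$ equal $G$, and by Definition \ref{height} the pair $(a,b)$ cannot increase on passing to a subgroup.

\subsubsection{}
Let $\Omega$ be the compact space $\prod_vBG(F_v)$ and let $i:BG(F)\to\Omega$ be the diagonal map. Let $G^*$ be the Cartier dual of $G$, let $\Sh^2(G)$ be the kernel of $H^2(F,G)\to\prod_vH^2(F_v,G)$, and let $\tau_{BG}$ be the Tamagawa number of $BG$ (Subsection \ref{sectam}). For a continuous function $\Phi$ on $\Omega$, we set
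\begin{equation}\label{omega}
\omega_H(\Phi):=\frac{\tau_{BG}}{a\cdot\#G(F)}\lim_{s\to a^+}(s-a)^b\sum_{x\in BG(F)}\Phi(i(x))H(x)^{-s}.
\end{equation}
For $a=1$ this is the definition of \cite[Lemma 3.5.1]{DY}, and in general $\omega_H=a^{b-1}\omega_{H^a}$.

\begin{thm}[{\cite[Theorem 1.3.3, Lemmas 3.5.1 and 3.5.2]{DY}}]\label{main}
The limit \eqref{omega} exists and defines a Radon measure on $\Omega$, whose support is the closure of $i(BG(F))$. For an open set $U\subset\Omega$, let $\mathcal N_U(B)$ be the number of $x\in BG(F)$ with $i(x)\in U$ and $H(x)\leq B$.
\begin{enumerate}
\item If $F$ is a number field and the boundary of $U$ is $\omega_H$-negligible, then
$$\lim_{B\to\infty}\frac{\mathcal N_U(B)}{\#G(F)\cdot B^a\log(B)^{b-1}}=\frac{\#\Sh^2(G)\cdot\omega_H(U)}{\#G^*(F)\cdot(b-1)!}.$$
\item If $F$ is a function field and $\omega_H(U)>0$, then
$$\mathcal N_U(B)\asymp_{B\to\infty}B^a\log(B)^{b-1}.$$
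\end{enumerate}
\end{thm}

As the support is non-empty, Theorem \ref{count} is the case $U=\Omega$. Proposition \ref{measure} also recovers the description of $\omega_H$ as an adelic volume. We do not reprove the meromorphic continuation of the height zeta function, which is an intermediate step in \cite{DY} and is not needed here.

\subsection{Overview}
\subsubsection{}
Section \ref{secalg} contains the algebra. The non-zero elements of $\Hom(\muu_e,G)$, where $e$ is the exponent of $G$, form the spectrum of an \'etale $F$-algebra $E$. The ways in which a torsor can ramify at a good place $v$ are indexed by the primes of $E$ of degree one over $v$. The key point is Proposition \ref{kummer}: an element of $E^\times$ gives an explicit $G$-torsor, whose ramification is read off from its divisor. Consequently, the obstruction to realizing prescribed ramification depends only on a ray class of $E$, and it lies in a finite group $Q_S$.

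Section \ref{secan} contains the counting. Ideals are equidistributed among ray classes, by a lattice point count or by the Riemann--Roch theorem. We pass from all ideals to ramification data by a Dirichlet convolution with coefficients in the group algebra $\RR[Q_S]$. The leading term is a single Euler product with non-negative factors, so no cancellation can occur. Number fields and function fields are treated together.

Duality appears only in Lemma \ref{tate}, the known evaluation of $\tau_{BG}$. Without that lemma, the argument still proves both theorems, with $1/\tau_{BG}$ in place of $\#\Sh^2(G)/\#G^*(F)$.

\subsubsection{}
Several ingredients have precedents. Cohen, Diaz y Diaz and Olivier \cite{CDO} counted cyclic extensions of prime degree by Kummer theory. Koymans and Pagano \cite{KP} parametrize nilpotent extensions by squarefree data. For constant $G$, the factors of $E$ and their zeta functions appear in the work of Gundlach \cite{Gundlach}. The product of the zeta functions of the factors $E_1,\dots,E_b$ below is the $L$-function attached to the trivial character in \cite{DY}. The torsor of Proposition \ref{kummer} is a sum of corestrictions of Kummer classes, a standard construction, and Lemma \ref{conv} is the classical convolution method. Averaging over a period in the function field case is also done in \cite{He}, and the Greenberg--Wiles formula fixes the normalizing constant in \cite{AO} as it does here. What we have not found elsewhere is the reduction of the whole problem, for arbitrary $G$ and $H$, to the ray classes of $E$.

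\subsection{Conventions}
We fix separable closures $\oF\subset\overline{F_v}$, and hence inclusions of absolute Galois groups $\Gamma_v\subset\Gamma_F$. For a finite place $v$, we write $I_v$ for the inertia group, $q_v$ for the size of the residue field, and $\ord_v$ for the valuation of $\overline{F_v}$ with $\ord_v(F_v^\times)=\ZZ$. The group $G$ and its cohomology are written additively. In a function field, ``ideal'' means divisor, written multiplicatively, and ``integral'' means effective. The absolute norm of an ideal $\fa$ is $N\fa$.

\section{Heights and ramification}\label{secalg}

\subsection{Residue map and heights}
We recall the definitions of \cite[Section 2]{DY} in the commutative case.

\subsubsection{}
One has $BG(F)=H^1(\Gamma_F,G(\oF))$, and the groups $BG(F_v)=H^1(\Gamma_v,G(\oF))$ are finite. Let $e$ be the exponent of $G$. We set $G_*:=\Hom(\muu_e,G)$, with the Galois action $\gamma\phi=\gamma\circ\phi\circ\gamma^{-1}$.

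Call a place $v$ \emph{good} if it is finite, $q_v$ is prime to $e$, and $I_v$ acts trivially on $G(\oF)$. Let $v$ be good, with uniformizer $\pi_v$. The tame character $t_v(\gamma):=\gamma(\pi_v^{1/e})/\pi_v^{1/e}$ identifies $\muu_e$, equivariantly for $\Gamma_v$, with the largest abelian quotient of $I_v$ killed by $e$. So a cocycle representing $x\in BG(F_v)$ restricts on $I_v$ to $\psi_v(x)\circ t_v$ for a unique $\psi_v(x)\in G_*(\oF)$, the \emph{residue} of $x$. As $\Gamma_v/I_v=\widehat\ZZ$ has cohomological dimension one, the inflation-restriction sequence reads
\begin{equation}\label{residue}
0\to BG(\Ov)\to BG(F_v)\xrightarrow{\psi_v}G_*(F_v)\to0.
\end{equation}
Here $BG(\Ov):=H^1(\Gamma_v/I_v,G(\oF))$ is the cokernel of $\mathrm{Frob}_v-1$ on $G(\oF)$, and so has order $\#G(F_v)$. A global class has zero residue at almost all places.

\begin{mydef}\label{height}
Let $c:G_*(\oF)\to\RR_{\geq0}$ be a $\Gamma_F$-invariant function vanishing exactly at $0$. A height of type $c$ is a function $H(x)=\prod_vH_v(x_v)$, where the functions $H_v:BG(F_v)\to\RR_{\geq1}$ satisfy $H_v=q_v^{c\circ\psi_v}$ for almost all good $v$. We let $1/a$ be the least positive value of $c$, and $b$ the number of $\Gamma_F$-orbits on which it is attained.
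\end{mydef}

Allowing all positive values for $H_v$ would be no more general, since $H$ can be multiplied by a constant. The height $H^a$ has invariants $1$ and $b$. By the relation $\omega_H=a^{b-1}\omega_{H^a}$, Theorem \ref{main} for $H^a$ implies it for $H$. \emph{From now on we assume that $a=1$.}

\subsubsection{}
Throughout, $S$ denotes a non-empty finite set of places such that every $v\notin S$ is good and satisfies $H_v=q_v^{c\circ\psi_v}$. We set
$$Y_S:=\prod_{v\in S}BG(F_v),\qquad D_S:=\bigoplus_{v\notin S}G_*(F_v).$$
Localization in $S$ and the residues outside $S$ give a homomorphism
$$\lambda_S:BG(F)\to Y_S\oplus D_S.$$
Its kernel is denoted by $\Sel_S$ and its cokernel by $Q_S$. We write $[z]$ for the class in $Q_S$ of $z\in Y_S\oplus D_S$. If $\lambda_S(x)=(y,d)$, then
\begin{equation}\label{split}
H(x)=H_S(y)\cdot|d|,\quad\text{where}\quad H_S(y):=\prod_{v\in S}H_v(y_v),\quad|d|:=\prod_{v\notin S}q_v^{c(d_v)}.
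\end{equation}

\begin{lem}\label{selmer}
The group $\Sel_S$ is finite.
\end{lem}
\begin{proof}
Choose a finite Galois extension $L/F$ over which $G$ is a product of groups $\muu_n$. Restriction to $L$ has finite kernel $H^1(\Gal(L/F),G(L))$. It maps $\Sel_S$ into a product of groups of the form
$$\{\alpha\in L^\times/L^{\times n}\mid n\text{ divides the valuation of $\alpha$ at each place not above }S\}.$$
These are finite, because the $S$-class group of $L$ is finite and its group of $S$-units is finitely generated.
\end{proof}

\subsection{Ramification data as ideals}
\subsubsection{}
Let $X:=G_*(\oF)-\{0\}$, and let $E$ be the \'etale $F$-algebra of $\Gamma_F$-equivariant maps $X\to\oF$. It is a product of fields $E_1\times\dots\times E_r$, one for each orbit in $X$. We number them so that $E_1,\dots,E_b$ correspond to the orbits on which $c=1$. A \emph{prime of $E$} is a prime of some $E_j$ not above $S$. We call it \emph{minimal} if $j\leq b$.

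For $v\notin S$, the group $I_v$ acts trivially on $X$, so $E$ is unramified at $v$. The primes $\fp$ above $v$ correspond to the $\Gamma_v$-orbits $X_\fp\subset X$, in such a way that
$$N\fp=q_v^{\#X_\fp},\qquad\ord_\fp(\alpha)=\ord_v(\alpha(\phi))\quad\text{for }\alpha\in E^\times,\ \phi\in X_\fp.$$
We define a homomorphism $\partial$ from the free abelian group on the primes of $E$ to $D_S$ by
$$\partial\fp:=\sum_{\phi\in X_\fp}\phi\ \in G_*(F_v)\subset D_S.$$
Orbits of size one are fixed points, so $\partial$ restricts to a bijection
\begin{equation}\label{degone}
\{\fp\text{ above }v\text{ with }N\fp=q_v\}\xrightarrow{\ \sim\ }G_*(F_v)-\{0\}.
\end{equation}
Under it, the minimal primes correspond to the elements with $c=1$. In particular, $\partial$ maps onto $D_S$.

\begin{prop}\label{kummer}
Suppose that $\alpha\in E^\times$ is an $e$-th power in $E\otimes_FF_v$ for all $v\in S$. Then there is $x\in BG(F)$ with
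$$\lambda_S(x)=\Big(0,\ \sum_\fp\ord_\fp(\alpha)\,\partial\fp\Big).$$
\end{prop}
\begin{proof}
Let $T$ be the group of all maps $X\to\oF^\times$, with the action $(\gamma\beta)(\phi)=\gamma(\beta(\gamma^{-1}\phi))$. Its invariants are $E^\times$, and its $e$-torsion $T[e]$ consists of the maps $X\to\muu_e$. The homomorphism
$$\sigma:T[e]\to G(\oF),\qquad z\mapsto\sum_{\phi\in X}\phi(z(\phi))$$
is $\Gamma_F$-equivariant. Choose $\beta\in T$ with $\beta^e=\alpha$, and let $x$ be the class of the cocycle $\gamma\mapsto\sigma(\gamma\beta/\beta)$.

Let $v\in S$. By hypothesis $\alpha=\beta_v^e$ for a $\Gamma_v$-equivariant map $\beta_v:X\to\overline{F_v}^\times$. Then $\beta/\beta_v\in T[e]$, and on $\Gamma_v$ the cocycle is the coboundary of $\sigma(\beta/\beta_v)$. Hence $x_v=0$.

Let $v\notin S$. The group $I_v$ fixes each $\phi\in X$, so $\alpha(\phi)$ lies in the maximal unramified extension of $F_v$. In that field every unit is an $e$-th power. Therefore
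$$(\gamma\beta/\beta)(\phi)=t_v(\gamma)^{\ord_v(\alpha(\phi))}\qquad(\gamma\in I_v).$$
Applying $\sigma$, we find
$$\psi_v(x_v)=\sum_{\phi\in X}\ord_v(\alpha(\phi))\,\phi=\sum_{\fp\mid v}\ord_\fp(\alpha)\,\partial\fp.\qedhere$$
\end{proof}

\subsubsection{}
For each $j$, choose a modulus $\fm_j$ of $E_j$ whose support is the set of non-complex places above $S$. By Hensel's lemma, we can take it so large that every $\alpha\equiv1\bmod\fm_j$ is an $e$-th power at all places above $S$. Let $\Cl_j$ be the ray class group, that is, the group of ideals prime to $\fm_j$ modulo the ideals of such $\alpha$. It is finite for a number field. For a function field, its subgroup of classes of degree zero is finite.

\begin{cor}\label{ray}
The map $\fa\mapsto[\partial\fa]$ induces homomorphisms $\Cl_j\to Q_S$. The group $Q_S$ is finite.
\end{cor}
\begin{proof}
For the first claim, apply Proposition \ref{kummer} to $(1,\dots,\alpha,\dots,1)$ with $\alpha\equiv1\bmod\fm_j$. As $\partial$ is onto, $Q_S$ is generated by the images of the finitely generated groups $Y_S,\Cl_1,\dots,\Cl_r$. It is killed by $e$, hence finite.
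\end{proof}

\subsection{Tamagawa number}\label{sectam}
This subsection is needed only to put the leading constant in the form given in \cite{DY}.

\subsubsection{}
Let $BG(\AAA)\subset\Omega$ be the restricted product of the groups $BG(F_v)$ with respect to the subgroups $BG(\Ov)$. Let $\mu$ be the product Haar measure on it, for which a point of $BG(F_v)$ has mass $1/\#G(F_v)$. We set
$$K_S:=\prod_{v\in S}\{0\}\times\prod_{v\notin S}BG(\Ov),\qquad\Xi_S:=i(BG(F))+K_S.$$
By \eqref{residue} we have $BG(\AAA)/K_S=Y_S\oplus D_S$. Hence $i^{-1}(K_S)=\Sel_S$ and $BG(\AAA)/\Xi_S=Q_S$. Both groups are finite, so $i(BG(F))$ is discrete and cocompact in $BG(\AAA)$.

Give each point of $i(BG(F))$ the mass $\#\ker(i)/\#G(F)$. The \emph{Tamagawa number} $\tau_{BG}$ is the volume of $BG(\AAA)/i(BG(F))$ for the quotient measure. This quotient consists of $\#Q_S$ cosets of $K_S/i(\Sel_S)$, and $i(\Sel_S)$ has mass $\#\Sel_S/\#G(F)$. Thus
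\begin{equation}\label{tau}
\frac{\tau_{BG}}{\#G(F)}=\frac{\#Q_S\cdot\mu(K_S)}{\#\Sel_S}.
\end{equation}

\subsubsection{}
We quote two classical results, writing $^\vee$ for the Pontryagin dual. The Poitou--Tate theorem \cite[Chapter I, Theorem 4.10]{Milne} gives an exact sequence
$$BG(F)\to BG(\AAA)\to H^1(F,G^*)^\vee\to\Sh^2(G)\to0,$$
whose second arrow is the continuous map given by the sum of the local Tate pairings. Let $K_S^\perp\subset H^1(F,G^*)$ be the annihilator of $K_S$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} says that $K_S^\perp$ is finite and that
$$\frac{\#\Sel_S}{\#K_S^\perp}=\frac{\#G(F)}{\#G^*(F)}\cdot\mu(K_S).$$

\begin{lem}\label{tate}
One has $\tau_{BG}=\#G^*(F)/\#\Sh^2(G)$.
\end{lem}
\begin{proof}
The image of the compact group $K_S$ in $H^1(F,G^*)^\vee$ is closed, so the quotient by it is $(K_S^\perp)^\vee$. The Poitou--Tate sequence therefore yields an exact sequence $0\to Q_S\to(K_S^\perp)^\vee\to\Sh^2(G)\to0$. By \eqref{tau} and the Greenberg--Wiles formula, $\tau_{BG}=\#G^*(F)\cdot\#Q_S/\#K_S^\perp$, which gives the result.
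\end{proof}

\section{Proof of the principal results}\label{secan}

\subsection{Mean values}
Let $R:=\RR[Q_S]$ be the group algebra, so that $[z][z']=[z+z']$. We give it the $\ell^1$-norm, which is submultiplicative, and we order it coefficient by coefficient. A \emph{Dirichlet series} will be a formal sum $f(s)=\sum_nf_nn^{-s}$ with $f_n\in R$, where $n$ runs over a set of real numbers $\geq1$ having finitely many elements below any bound. We write $f\geq0$ if all $f_n\geq0$.

\subsubsection{}
If $F$ is a function field, we choose a finite field containing the constant fields of all the $E_j$, and we let $\Lambda$ be the $e$-th power of its cardinality. We define a weight $w$ on $\RR_{>0}$ by
$$w(t):=\begin{cases}t^{-1}\cdot\mathbf 1_{[1,\infty)}(t)&\text{if $F$ is a number field,}\\ \log(\Lambda)^{-1}\cdot\mathbf 1_{[1,\Lambda)}(t)&\text{if $F$ is a function field.}\end{cases}$$
It does not depend on $S$, and $\int_1^\infty w(t)\,dt/t=1$. We set $M_f(B):=\sum_nf_nn^{-1}w(B/n)$. In the two cases, this is
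$$\frac1B\sum_{n\leq B}f_n\qquad\text{and}\qquad\frac1{\log\Lambda}\sum_{B/\Lambda<n\leq B}\frac{f_n}n.$$

\begin{mydef}
Let $k\geq1$ be an integer and let $m\in R$. We say that $f$ has mean $m$ of order $k$ if $M_f(B)=(m+o(1))\log(B)^{k-1}/(k-1)!$ as $B\to\infty$.
\end{mydef}

\begin{lem}\label{conv}
Suppose that $g$ has mean $m$ of order $k$.
\begin{enumerate}
\item If $\sum_n\|f_n\|/n<\infty$, then $fg$ has mean $f(1)m$ of order $k$.
\item If $f\geq0$ has mean $m'$ of order $1$, then $fg$ has mean $m'm$ of order $k+1$.
\item If $g\geq0$, then $g(s)$ converges for $s>1$, and $(s-1)^kg(s)\to m$ as $s\to1^+$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\|M_g(t)\|\ll(1+\log t)^{k-1}$ for $t\geq1$, and
\begin{equation}\label{product}
M_{fg}(B)=\sum_{n\leq B}\frac{f_n}nM_g(B/n).
\end{equation}

(1) Divide \eqref{product} by $\log(B)^{k-1}$ and use dominated convergence.

(2) The sum $A(B):=\sum_{n\leq B}f_n/n$ equals $M_f(B)+\int_1^BM_f(t)\,dt/t$ for a number field, and $\log(\Lambda)\sum_{\ell\geq0}M_f(B/\Lambda^\ell)$ for a function field. In both cases $A(B)=(m'+o(1))\log B$.

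Given $\varepsilon>0$, choose $t_0$ such that $M_g(t)$ differs from $m\log(t)^{k-1}/(k-1)!$ by at most $\varepsilon\log(t)^{k-1}$ for $t\geq t_0$. As $f\geq0$, replacing $M_g$ by this main term changes \eqref{product} by at most
$$\varepsilon\log(B)^{k-1}\|A(B)\|+O_{t_0}\big(\|A(B)-A(B/t_0)\|\big).$$
The last term is $o(\log B)$, so the change is $o(\log(B)^k)$. Finally, partial summation gives
$$\sum_{n\leq B}\frac{f_n}n\log(B/n)^{k-1}=\Big(\frac{m'}k+o(1)\Big)\log(B)^k.$$

(3) For $s>1$, termwise integration gives
$$g(s)\int_1^\infty w(t)t^{-s}\,dt=\int_1^\infty M_g(B)B^{-s}\,dB.$$
As $s\to1^+$, the integral on the left tends to $1$. The right hand side is $(m+o(1))(s-1)^{-k}$, because $\int_1^\infty\log(B)^{k-1}B^{-s}\,dB=(k-1)!\,(s-1)^{-k}$.
\end{proof}

\subsubsection{}
Let $u_j\in R$ be the average of the elements of the image of $\Cl_j\to Q_S$. It is an idempotent, and $u_j[\partial\fp]=u_j$ for every prime $\fp$ of $E_j$. Letting $\fa$ run over the integral ideals of $E_j$ prime to $S$, we set
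$$\zeta_j(s):=\sum_\fa[\partial\fa]N\fa^{-s}=\prod_{\fp\text{ of }E_j}\big(1-[\partial\fp]N\fp^{-s}\big)^{-1}.$$

\begin{lem}\label{weber}
The series $\zeta_j$ has mean $\rho_ju_j$ of order $1$, for a real number $\rho_j>0$.
\end{lem}
\begin{proof}
In a number field, each ray class contains $CB+o(B)$ integral ideals of norm at most $B$, with $C>0$ independent of the class. This is the lattice point count of Dedekind and Weber \cite[Chapter VI, \S3, Theorem 3]{Lang}. The claim follows from it and Corollary \ref{ray}.

Now let $E_j$ be a function field, of genus $g(E_j)$ and with $q$ constants. As $\fm_j$ is non-trivial, the effective divisors in the ray class of $\fa$ correspond bijectively to the functions $\alpha\equiv1\bmod\fm_j$ in the Riemann--Roch space of $\fa$. By the Riemann--Roch theorem, there are exactly $q^{1-g(E_j)-\deg\fm_j}N\fa$ of them when $\deg\fa>2g(E_j)-2+\deg\fm_j$. So for large $B$, the element $M_{\zeta_j}(B)$ is a fixed positive multiple of the sum of $[\partial\fa]$ over the ray classes with norm in $(B/\Lambda,B]$.

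By a theorem of F.~K.~Schmidt \cite[Corollary 5.1.11]{Stichtenoth}, the field $E_j$ has a divisor of degree one, and by weak approximation we can take it prime to $\fm_j$. A suitable power $\fd$ of it satisfies $N\fd^e=\Lambda$. The classes with norm in $(B/\Lambda,B]$ represent each element of the finite group $\Cl_j/\langle\fd^e\rangle$ exactly once. Since $e$ kills $Q_S$, the map $\Cl_j\to Q_S$ factors through this group. Hence the sum above is $\#(\Cl_j/\langle\fd^e\rangle)\cdot u_j$.
\end{proof}

\subsection{Height zeta functions}
\subsubsection{}
We first count all ramification data, keeping track of their classes in $Q_S$. We set
$$P(s):=\sum_{d\in D_S}[d]\,|d|^{-s}=\prod_{v\notin S}P_v(s),\qquad P_v(s):=\sum_{d_v\in G_*(F_v)}[d_v]\,q_v^{-c(d_v)s}.$$
We also set
$$\rho:=\rho_1\cdots\rho_b,\qquad u:=u_1\cdots u_b,\qquad\eta_v:=\prod_{\fp\mid v\text{ minimal}}(1-N\fp^{-1}).$$

\begin{prop}\label{euler}
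The series $P$ has a mean of order $b$, given by the convergent product
$$\Theta:=\rho\prod_{v\notin S}\big(\eta_v\,u\,P_v(1)\big)\in R.$$
For every $d\in D_S$, the coefficient of $[d]$ in $\Theta$ is strictly positive.
\end{prop}
\begin{proof}
We have $P=\zeta_1\cdots\zeta_b\cdot h$, where $h:=\prod_{v\notin S}h_v$ and
$$h_v(s):=P_v(s)\prod_{\fp\mid v\text{ minimal}}\big(1-[\partial\fp]N\fp^{-s}\big).$$
By \eqref{degone}, the terms in $q_v^{-s}$ cancel. Let $\theta>1$ be the least among $2$ and the values of $c$ exceeding $1$. Then $h_v(s)-1$ is a sum of a bounded number of terms $\pm[z]q_v^{-\ell s}$ with $\ell\geq\theta$. As $\sum_vq_v^{-\theta}$ converges, so does $\sum_n\|h_n\|/n$. By Lemma \ref{weber} and Parts (1) and (2) of Lemma \ref{conv}, the series $P$ has mean $\rho uh(1)$ of order $b$. This equals $\Theta$, because $u^2=u$ and $u[\partial\fp]=u$ for minimal $\fp$.

Fix $d\in D_S$, and let $n_v$ be the number of minimal primes above $v$ of norm $q_v$. Dropping non-negative terms from $P_v(1)$, we get
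$$uP_v(1)\geq q_v^{-c(d_v)}u[d_v]\qquad\text{and}\qquad uP_v(1)\geq(1+n_v/q_v)u.$$
We use the first inequality at the finitely many $v$ with $d_v\neq0$, and the second one elsewhere. The numbers $\eta_v(1+n_v/q_v)=1+O(q_v^{-2})$ are positive, so their product is positive. Hence $\Theta\geq Cu[d]$ for some $C>0$. The coefficient of $[d]$ in $u[d]$ is positive, which proves the last claim.
\end{proof}

\subsubsection{}
For $y\in Y_S$, we define the \emph{cylinder} $U_y:=\{y\}\times\prod_{v\notin S}BG(F_v)\subset\Omega$ and the series
$$Z_y(s):=\sum_{x\in BG(F),\ i(x)\in U_y}H(x)^{-s}.$$
Let $\Theta_y$ be the coefficient of $[-y]$ in $\Theta$.

\begin{cor}\label{cylinder}
The sum $Z_y$ is a Dirichlet series, and it has mean $\#\Sel_S\cdot\Theta_y/H_S(y)$ of order $b$. This number is positive if $U_y$ meets $i(BG(F))$.
\end{cor}
\begin{proof}
A pair $(y,d)$ has $\#\Sel_S$ preimages under $\lambda_S$ if $[d]=[-y]$, and none otherwise. By \eqref{split}, the sum $Z_y(s)$ is therefore the coefficient of $[-y]$ in $\#\Sel_S\cdot H_S(y)^{-s}P(s)$. Its mean is given by Proposition \ref{euler} and Part (1) of Lemma \ref{conv}. If $U_y$ meets $i(BG(F))$, then $[-y]=[d]$ for some $d\in D_S$, and so $\Theta_y>0$.
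\end{proof}

\subsection{Equidistribution}
\subsubsection{}
We now let $S$ vary. The cylinders form a basis of open and closed subsets of $\Omega$. Writing $\delta$ for a Dirac mass, we define for $B>1$ and $s>1$ the positive measures
$$\nu_B:=\frac{(b-1)!}{\log(B)^{b-1}}\sum_{x\in BG(F)}\frac{w(B/H(x))}{H(x)}\,\delta_{i(x)},\qquad\nu'_s:=(s-1)^b\sum_{x\in BG(F)}\frac{\delta_{i(x)}}{H(x)^{s}}.$$

\begin{prop}\label{measure}
\begin{enumerate}
\item The limit \eqref{omega} exists and defines a Radon measure $\omega_H$. Both $\nu_B$, as $B\to\infty$, and $\nu'_s$, as $s\to1^+$, converge weakly to $\nu:=\#G(F)\cdot\omega_H/\tau_{BG}$.
\item The support of $\omega_H$ is the closure of $i(BG(F))$.
\item For $y\in Y_S$, one has
$$\omega_H(U_y)=[BG(\AAA):\Xi_S]\lim_{s\to1^+}(s-1)^b\int_{\Xi_S\cap U_y}H^{-s}\mu=\frac{\#Q_S\cdot\mu(K_S)\cdot\Theta_y}{H_S(y)}.$$
\end{enumerate}
\end{prop}
\begin{proof}
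(1) By Corollary \ref{cylinder} and Part (3) of Lemma \ref{conv}, the numbers $\nu_B(U_y)$ and $\nu'_s(U_y)$ tend to the same limit $\#\Sel_S\cdot\Theta_y/H_S(y)$. The characteristic functions of cylinders span the locally constant functions on $\Omega$. These include the constant $1$ and are uniformly dense in the continuous functions. So both families converge on every continuous function to the same positive linear form, that is, to a Radon measure. The convergence of $\nu'_s$ is the existence of \eqref{omega}.

(2) By Corollary \ref{cylinder}, a cylinder meeting $i(BG(F))$ has positive measure. Any other cylinder has measure zero for every $\nu_B$, hence for $\nu$.

(3) The set $\Xi_S\cap U_y$ is the union of the cosets $i(x)+K_S$ with $i(x)\in U_y$. Each coset arises from $\#\Sel_S$ elements $x$, and the function $H=\prod_vH_v$ is constant on it. So the integral equals $\mu(K_S)Z_y(s)/\#\Sel_S$. Both equalities now follow from \eqref{tau} and the limit found in (1).
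\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the two counting statements remain. By the portmanteau theorem \cite[Theorem 2.1]{Billingsley}, weak convergence implies that $\liminf\nu_B(U)\geq\nu(U)$ for every open $U$, and that $\nu_B(U)\to\nu(U)$ if the boundary of $U$ is negligible.

(1) For a number field, $\nu_B(U)=(b-1)!\,\mathcal N_U(B)/(B\log(B)^{b-1})$. This tends to $\#G(F)\cdot\omega_H(U)/\tau_{BG}$, and Lemma \ref{tate} gives the stated constant.

(2) For a function field, let $W_U(B):=\mathcal N_U(B)-\mathcal N_U(B/\Lambda)$. The torsors counted by $W_U(B)$ are those contributing to $\nu_B(U)$, and their heights lie between $B/\Lambda$ and $B$. Hence
$$\frac{W_U(B)}B\leq\frac{\log\Lambda}{(b-1)!}\,\nu_B(U)\log(B)^{b-1}\leq\frac{\Lambda\,W_U(B)}B.$$
As $\liminf\nu_B(U)>0$, the second inequality gives $\mathcal N_U(B)\geq W_U(B)\gg B\log(B)^{b-1}$. As $\nu_B(\Omega)$ converges, the first gives $W_U(t)\ll t(1+\log t)^{b-1}$ for $t\geq1$. Summing this over $t=B,B/\Lambda,B/\Lambda^2,\dots$ yields $\mathcal N_U(B)\ll B\log(B)^{b-1}$.
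\end{proof}

\begin{rem}
As a check on the normalizations, take $F=\QQ$, $G=\muu_2$ and $S=\{2,\infty\}$, and let $H$ be the absolute discriminant. Then $E=\QQ$, $\Sel_S=0$, $\#Q_S=4$ and $\rho=1/2$, and $u$ is the average over all of $Q_S$. So $\Theta_y=\frac18\prod_{p>2}(1-p^{-2})=\pi^{-2}$ for every $y$. Since $\sum_yH_S(y)^{-1}=6$, Corollary \ref{cylinder} gives the familiar density $6/\pi^2$ of quadratic fields.
\end{rem}

\end{document}
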